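\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\es}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\fff}{\mathcal{F}}
\newcommand{\uuu}{\mathcal{U}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\step}[1]{\par\medskip\noindent{\it Step~#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The zero-noise limit of the 2D Navier--Stokes system need not exist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

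\begin{abstract}
We consider the damped 2D Navier--Stokes system with stress-free boundary conditions in a smooth bounded domain. It is driven by a steady force $h$ and by an additive white noise of amplitude $\sqrt\es$ acting on all modes. We prove that its stationary measure $\mu^\es$ need not converge as $\es\to0$. If the domain has sufficiently many holes and the damping is small, there is a smooth force for which, whatever the coefficients of the noise, $(\mu^\es)$ has two limit points that are almost mutually singular. For the same force, $\mu^\es$ does not concentrate exponentially near the $\omega$-limit points of the deterministic equation: along a sequence, it puts mass at least $c/|\ln\es|$ at a fixed distance from them. The proof embeds a heteroclinic cycle with a return mechanism in the global attractor, and shows that the noise interrupts the approach to this cycle at a place which rotates with $\ln\ln(1/\es)$.

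\smallskip\noindent
{\bf AMS subject classifications:} 35Q30, 60H15, 37L40, 37C29

\smallskip\noindent
{\bf Keywords:} Navier--Stokes system, stationary measures, zero-noise limit, heteroclinic cycles
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
Let $D\subset\rr^2$ be a bounded domain with smooth boundary. We study the Navier--Stokes system with Ekman damping $\gamma>0$,
$$
\dot u+\gamma u-\Delta u+(u,\nabla)u+\nabla p=h(x)+\sqrt\es\,\vartheta(t,x),\qquad \operatorname{div}u=0,
$$
under the stress-free conditions $u\cdot n=0$, $\curl u=0$ on $\partial D$ (see \cite{CIZ} for the deterministic theory). Let $H$ be the space of divergence-free $L^2$ fields tangent to $\partial D$. Projecting onto $H$ gives
\begin{equation}\label{NS}
\dot u+\gamma u+Lu+B(u,u)=h+\sqrt\es\,\vartheta,
\end{equation}
where $L$ is the Stokes operator, associated with the form $\|\curl u\|^2$. The noise is
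\begin{equation}\label{noise}
\vartheta=\sum_{m\ge1}b_m\dot W_m(t)e_m(x),\qquad b_m>0,\qquad \sum_{m\ge1} b_m^2<\infty,
\end{equation}
where $\{e_m\}$ is an orthonormal eigenbasis of $L$ and $W_m$ are independent Brownian motions. For each $\es>0$, let $\mu^\es$ be a stationary measure of \eqref{NS}. Its existence and uniqueness follow by the methods of \cite{KS}; we do not use uniqueness. Write $S(t)$ for the semigroup of \eqref{NS} with $\es=0$, and $\ooo$ for the union of the $\omega$-limit sets of its trajectories.

The semigroup $S(t)$ usually has many invariant measures. A proposal going back to Kolmogorov is that the physical one is $\lim_{\es\to0}\mu^\es$; see \cite{ER,Kif88}. The first question about $(\mu^\es)$ is therefore whether this limit exists. The second is how strongly the measures concentrate, and for it we use a notion from \cite{M18}.

\begin{definition}
A set $E\subset H$ is \emph{stochastically attracting} if, for each $\eta>0$, one has $\limsup_{\es\to0}\es\ln\mu^\es(H\setminus E_\eta)<0$. Here $E_\eta$ is the $\eta$-neighborhood of $E$.
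\end{definition}

Our main result shows that the limit may fail to exist, and that $\ooo$ may fail to be stochastically attracting.

\begin{theorem}\label{main}
For every $\varkappa>0$ there is an integer $n_0$ with the following property. Let $D$ have at least $n_0$ holes, and let $\gamma>0$ be sufficiently small. Then there are a force $h\in C^\infty(\bar D)\cap H$, two disjoint finite sets $Q_1,Q_2$ of unstable steady states, and two sequences $\es^{(1)}_k,\es^{(2)}_k\to0$ such that the following holds for every noise \eqref{noise}.
\begin{itemize}
\item[(i)] The family $(\mu^\es)$ is tight as $\es\to0$, and any weak limit point $\mu$ of $(\mu^{\es^{(i)}_k})_k$ satisfies $\mu(Q_i)>1-\varkappa$, for $i=1,2$. In particular, if $\varkappa\le1/2$, then $\mu^\es$ has no limit as $\es\to0$.
\item[(ii)] There is $\eta>0$ such that
$$
\limsup_{\es\to0}|\ln\es|\,\mu^\es(H\setminus\ooo_\eta)>0 .
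$$
In particular, $\ooo$ is not stochastically attracting.
\end{itemize}
\end{theorem}

We first compare this with earlier work. In finite dimensions, zero-noise limits are described by the Freidlin--Wentzell theory \cite{FW}, and they exist on hyperbolic attractors \cite{Kif88}. For parabolic equations whose attractor is a point, large deviations of $\mu^\es$ were established in \cite{Sow,CR,BC} and, recently, in \cite{LTZ}. Wave equations with finitely many equilibria are treated in \cite{M17}. For the Navier--Stokes system with an arbitrary force, Martirosyan \cite{M18} proved exponential tightness and a large deviations upper bound. Liu, Lu, Shi and Wang \cite{LLSW} extended the upper bound to random environments and degenerate noise. None of these works decides whether $\mu^\es$ converges when the attractor is non-trivial. Divergence at zero temperature is known for Gibbs measures \cite{vER,CH}, where the potential is built scale by scale. That freedom is absent here, since the nonlinearity is prescribed and only $h$ is at our disposal.

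Part (ii) should be compared with \cite[Theorem 0.2]{M18}, which asserts that $\ooo$ is stochastically attracting in the no-slip case. The argument given there does not use the boundary condition. It rests on \cite[Proposition 3.1]{M18}, by which a stationary measure is unchanged if each initial point $v$ evolves for a time $\tau(v)+t$, with $t$ uniformly distributed on an interval. This proposition does not hold when $\tau$ depends on $v$. For example, take $du=-u\,dt+\sqrt2\,dW$, a standard Gaussian $v$, and $\tau(v)=\mathbf 1_{\{|v|>1\}}$. Then
$$
\e\,u^2_{\tau(v)+t}=1+e^{-2t}\,\e\big[(v^2-1)e^{-2\tau(v)}\big]<1\qquad\text{for all }t\ge0 .
$$
The tightness and large deviations results of \cite{M18} do not depend on that proposition.

Three limitations should be stated. Our construction uses the stress-free condition, and we do not prove Theorem \ref{main} for no-slip or periodic boundary conditions. The force is obtained by adjusting finitely many parameters, and we do not claim that such forces form an open set. Finally, the theorem neither proves nor disproves the large deviations principle for general $h$; the oscillation it describes is invisible on the exponential scale.

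The mechanism is as follows. In Bowen's example \cite{Tak}, an orbit spirals towards a cycle of saddles and passes ever closer to each of them in turn. A noise of size $\sqrt\es$ ends the spiral at the first saddle that is approached within $\sqrt\es$. From then on, each saddle throws the trajectory off the cycle with probability $1/2$. We arrange that such trajectories return to the beginning of the spiral. Most of the time is then spent at the first few saddles after the end of the spiral, and these change cyclically as $\es\to0$. The analysis of a single noisy saddle follows Kifer \cite{Kif81}, Stone and Holmes \cite{SH}, and Bakhtin \cite{Bak}.

To transfer this picture to \eqref{NS}, we realize it on the weakly damped harmonic fields of $D$. Realization of prescribed dynamics on invariant manifolds is a method of Pol\'a\v cik \cite{Pol} and Vakulenko \cite{Vak}; the role of energy-conserving quadratic systems is emphasized by Tao \cite{Tao}. A local realization would not suffice here, because $\mu^\es$ might concentrate on some other attractor. We therefore control the whole global attractor.

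\subsection*{Notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product in $L^2$, $d$ for the distance, and $V=H\cap H^1(D)$. We set $\nabla^\perp=(-\partial_2,\partial_1)$ and $\{\psi,\chi\}=\nabla^\perp\psi\cdot\nabla\chi$, and denote by $\GG$ the inverse of $-\Delta$ with Dirichlet conditions. The symbol $O_P(1)$ denotes a family of random variables that is tight as $\es\to0$. Throughout,
$$
\ell=\tfrac12\ln(1/\es).
$$

\section{Leaking cycles}\label{cycles}
Fix an even integer $N\ge2$ and a number $s\ge100$. Let $X$ be a $C^3$ vector field on $\TT^2$ with time-one map $\phi$. Suppose that $X$ has saddles $q_j$, $j\in\mathbb Z_N$, with eigenvalues $\lambda_j$ and $-s_j\lambda_j$, where
$$
|\lambda_j-1|\le1/s,\qquad |s_j-s|\le1 .
$$
Suppose also that connections $q_j\to q_{j+1}$ form a simple closed curve $\Gamma$.

Near $q_j$, choose $C^2$ coordinates $(x,y)$ in which the stable manifold is $\{x=0\}$, the unstable manifold is $\{y=0\}$, and $\Gamma$ arrives along $y>0$ and leaves along $x>0$. We require the quadrants $\{x>0,y>0\}$ of all saddles to lie on the same side of $\Gamma$. The unstable branch leaving along $x<0$ is called the \emph{leak} of $q_j$. After rescaling the coordinates, the boxes $R_j=\{|x|<1,|y|<1\}$ are small, have disjoint closures, and on $R_j$ we have $\phi(x,y)=(ax,by)$ with
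$$
2\le a=e^{\lambda_j}+O(|x|+|y|),\qquad \tfrac12\ge b=e^{-s_j\lambda_j}+O(|x|+|y|).
$$

A \emph{$\delta$-orbit} is a sequence $(\theta_n)$ with $d(\theta_{n+1},\phi(\theta_n))\le\delta$. Suppose that it lies in $R_j$ at times $0,\dots,n-1$, where $n\le1/\delta$, and let $x_i',y_i'$ be the coordinates of its jumps. Then
\begin{equation}\label{passage}
x_n=A_n\Big(x_0+\sum_{i=1}^nA_i^{-1}x_i'\Big),\qquad
y_n=B_n\Big(y_0+\sum_{i=1}^nB_i^{-1}y_i'\Big),
\end{equation}
where $A_i$ and $B_i$ are the products of the first $i$ values of $a$ and $b$. Since $|x_i|\le2^{i-n+1}+C\delta$ and $|y_i|\le2^{-i}+C\delta$, the sum of all $|x_i|+|y_i|$ is bounded. Hence
\begin{equation}\label{AB}
A_i\asymp e^{\lambda_ji},\qquad B_i\asymp e^{-s_j\lambda_ji}.
\end{equation}
A stay in a box is called a \emph{passage}. If the box is entered near $\Gamma$ at a point $(x,y)$, the \emph{depth} of the passage is $\rho=\ln(1/|x|)$.

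\begin{lemma}\label{det}
There are $C_0\ge3$ and $\rho_*$ such that, for small $\delta$, a passage through $R_j$ of depth $\rho\ge\rho_*$ and length at most $1/\delta$ has the following properties.
\begin{itemize}
\item[(a)] If $\rho\le\frac12\ln\frac1\delta$, it lasts $\rho/\lambda_j+O(1)$ steps, and $x$ keeps its sign.
\item[(b)] If it ends with $x>0$, then after $O(1)$ steps a passage through $R_{j+1}$ begins, with depth $\rho'\ge\min(s_j\rho,\ln\frac1\delta)-C_0$.
\item[(c)] If it begins with $x>0$ and $s_j\rho\le\frac23\ln\frac1\delta$, then the next passage begins with $x>0$, and $|\rho'-s_j\rho|\le C_0$.
\end{itemize}
The constants depend only on $X$ near $\Gamma$. They are uniform under $C^3$-small perturbations that preserve the connections.
\end{lemma}

\begin{proof}
Both sums in \eqref{passage} are dominated by geometric series, so $x_n=A_n(x_0+O(\delta))$ and $y_n=B_ny_0+O(\delta)$. On entry, $y_0\asymp1$. The flow from $R_j$ to $R_{j+1}$ maps $\{y=0\}$ to $\{x=0\}$ and preserves the side of $\Gamma$. So an exit with coordinate $y$ is followed by an entry with $x=\beta y+O(\delta)$, where $\beta>0$ and $\beta\asymp1$. All three assertions now follow from \eqref{AB}.
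\end{proof}

\begin{definition}\label{leaking}
The field $X$ has a \emph{leaking cycle} if, in addition, the following hold.
\begin{itemize}
\item[(L1)] The other equilibria are hyperbolic sources, and each $\omega$-limit set is an equilibrium or $\Gamma$. The union $\Lambda$ of $\Gamma$ and the leaks is compact and asymptotically stable, and it attracts every orbit except the sources.
\item[(L2)] There is $\rho_0\ge10C_0+\rho_*$ such that, for small $\delta$, each $\delta$-orbit that leaves a box close enough to its leak enters $R_0$, after a bounded time, with $x>0$ and depth within $C_0$ of $\rho_0$.
\end{itemize}
\end{definition}

Put $\rho_k=\rho_0s_0s_1\cdots s_{k-1}$, with indices modulo $N$. Number the passages after a leak so that the one in (L2) has number $0$. Since $\sum_kC_0/\rho_k<1/5$, as long as Lemma \ref{det}(c) applies,
\begin{equation}\label{spiral}
\text{passage number $k$ is through $R_k$ and has depth in }[\tfrac45\rho_k,\tfrac65\rho_k].
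\end{equation}

\begin{lemma}\label{family}
There are smooth fields $X_\alpha$ on $\TT^2$, affine in $\alpha\in[-1,1]^N$, such that every continuous family $\tilde X_\alpha$ that is uniformly $C^3$-close to $X_\alpha$ contains a field with a leaking cycle.
\end{lemma}

\begin{proof}
Start from the standard planar flow with a homoclinic loop at a saddle with eigenvalues $1$ and $-s$. Inside the loop, orbits issue from a small transversal circle and spiral towards the loop. Outside it there is one source, from which the second stable separatrix issues. The second unstable separatrix, and all non-constant outer orbits other than the stable separatrix, leave through a large transversal circle. (This is the picture underlying Cherry flows \cite{PdM}.) Take the $N$-fold cyclic cover of the annulus between the two circles. It contains a cycle $\Gamma$ of $N$ saddles, and this fixes $C_0$ and $\rho_*$.

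An orbit from the inner circle spirals towards $\Gamma$, so it eventually enters $R_0$ at some depth $\rho_0\ge10C_0+\rho_*$. Consider the orbits that start in a sufficiently short arc $I$ around its initial point. Whatever the phase at which they are sampled, they enter $R_0$ with depth within $2$ of $\rho_0$. Glue the outer circle to the inner one, so as to obtain a torus, by a diffeomorphism that maps the exit points of all $N$ leaks into $I$.

Call the resulting field $X_0$. It satisfies (L2). It also satisfies (L1), because $\Lambda$ is the maximal invariant set in the complement of small discs around the sources. Both properties persist under small perturbations that preserve the connections. Near $\Gamma$ this follows from \eqref{passage} and Lemma \ref{det}, and elsewhere they concern only hyperbolic sources and orbit segments of bounded length.

Let $Y_j$ be a small field supported near an interior point of the $j$-th connection and pointing across it. Put $X_\alpha=X_0+\sum\alpha_jY_j$. On the faces $\alpha_j=\pm1$, the signed splitting of the $j$-th connection is non-zero and has opposite signs. This remains true for $\tilde X_\alpha$. By the Poincar\'e--Miranda theorem, all $N$ splittings vanish for some $\alpha$.
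\end{proof}

\section{Construction of the force}
In this section, using an algebraic lemma proved in the appendix, we place a leaking cycle in the global attractor of \eqref{NS} and describe all other trajectories.

\begin{proposition}\label{force}
Given $N$ and $s$, there is $n_0$ with the following property. If $D$ has at least $n_0$ holes and $\gamma$ is small, then there are $h\in C^\infty(\bar D)\cap H$ and $T>0$ such that the following hold, with $S=S(T)$.
\begin{itemize}
\item[(i)] There is an invariant $C^4$ torus $\ttt\subset V$. With time measured in units of $T$, the flow on $\ttt$ has a leaking cycle. We identify $\ttt$ with $\TT^2$ and write $\phi=S|_\ttt$.
\item[(ii)] For $u$ near $\ttt$ and all $m\ge0$, we have $d(S^mu,\ttt)\le C\varrho^md(u,\ttt)$, where $\varrho\operatorname{Lip}(\phi^{-1})<1$ and $\varrho<1$.
\item[(iii)] There are an unstable hyperbolic steady state $O$ and unstable hyperbolic periodic orbits $C_1,C_2$ such that every trajectory converges to $O$, $C_1$, $C_2$ or $\ttt$. Trajectories in $W^u(O)\setminus O$ converge to $C_1$, $C_2$ or $\ttt$, and those in $W^u(C_i)\setminus C_i$ converge to $\ttt$.
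\end{itemize}
\end{proposition}

\begin{proof}
We realize the whole family $X_\alpha$ of Lemma \ref{family} in three steps, continuously in $\alpha$. We use the persistence of normally attracting compact manifolds, with exponential attraction and asymptotic phase \cite{Fen,HPS}. Approximations are in $C^r$, with $r$ large and fixed.

\step{1: A flow on $S^3$.} Write the points of $S^3\subset\mathbb C^2$ as $(e^{\ii\theta_1}\cos\varsigma,e^{\ii\theta_2}\sin\varsigma)$, $0\le\varsigma\le\pi/2$. Let $\chi(\varsigma)$ be a cutoff equal to $1$ near $\pi/4$ and to $0$ near the endpoints. Put
$$
Z_\alpha=M\sin4\varsigma\,\partial_\varsigma+\chi X_\alpha+(1-\chi)(\partial_{\theta_1}+\partial_{\theta_2}).
$$
This is a smooth field on $S^3$. The circles $\varsigma=0$ and $\varsigma=\pi/2$ are hyperbolic repelling periodic orbits. All other orbits converge to the torus $\varsigma=\pi/4$, which carries $X_\alpha$ and attracts at rate $4M$. Choose $M$ so large that this torus is $r$-normally attracting and $e^{-3M}\operatorname{Lip}(\phi_\alpha^{-1})<1/2$, where $\phi_\alpha$ is the time-one map of $X_\alpha$. This picture persists under small perturbations.

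\step{2: A quadratic system.} For $v\in S^3$ we have $Z_\alpha(v)=(Z_\alpha v^{\mathsf T}-vZ_\alpha^{\mathsf T})v$. So $Z_\alpha$ can be approximated by $\sum_{|\nu|\le K}v^\nu\Omega_{\alpha,\nu}v$, where $\nu$ are multi-indices and $\Omega_{\alpha,\nu}$ are antisymmetric matrices, affine in $\alpha$.

Introduce variables $w=(w_\nu)_{|\nu|\le K}$, and let $\mathbf e$ be the unit vector of the coordinate $w_0$. For each $\nu\ne0$ choose an index $i$ with $\nu_i>0$, and let $\nu^-$ be $\nu$ with $\nu_i$ lowered by one. Let $A(v)$ be the antisymmetric matrix whose only non-zero entries are $A_{\nu\nu^-}=-A_{\nu^-\nu}=v_i$. The Neumann series shows that $w_*(v)=(I-\kappa A(v))^{-1}\mathbf e$ satisfies
$$
\kappa^{-|\nu|}w_{*\nu}(v)=v^\nu+O(\kappa^2)\qquad\text{as }\kappa\to0 .
$$
Fix a small $\kappa$ and put $\Omega_\alpha(w)=\sum_\nu\kappa^{-|\nu|}w_\nu\Omega_{\alpha,\nu}$. For $\xi=(a,v,w)$ with $a\in\rr$ and $v\in\rr^4$, consider
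\begin{equation}\label{ode}
\begin{aligned}
\dot a&=-a+2-|v|^2,\\
\dot v&=-v+av+\epsilon_1\Omega_\alpha(w)v,\\
\dot w&=-w+\mathbf e+\kappa A(v)w .
\end{aligned}
\end{equation}
This system has the form
\begin{equation}\label{quad}
\dot\xi=-\xi+f+Q_\alpha(\xi),\qquad Q_\alpha\text{ quadratic},\qquad \xi\cdot Q_\alpha(\xi)=0 .
\end{equation}
In particular, the ball $|\xi|\le2|f|$ is absorbing and positively invariant. Let $n_0$ be the dimension of \eqref{ode}. For $n>n_0$, we add variables obeying $\dot\xi_j=-\xi_j$.

Let first $\epsilon_1=0$. Orbits with $v=0$ converge to the hyperbolic equilibrium $(2,0,\mathbf e)$, whose unstable directions are those of $v$. If $v\ne0$, then $v/|v|$ is constant and
$$
\frac{d}{dt}\Big(\frac12(a-1)^2+\frac12|v|^2-\ln|v|\Big)=-(a-1)^2 .
$$
Hence $(a,|v|)\to(1,1)$, and the linearization at this point has eigenvalues with real part $-1/2$. Since $A$ is antisymmetric, the equation for $w$ contracts at rate $1$. So these orbits converge to the normally attracting sphere of equilibria $\{a=1,\ |v|=1,\ w=w_*(v)\}$.

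Every orbit in the absorbing ball thus enters, within a bounded time, a small neighborhood of the equilibrium or a trapping neighborhood of the sphere. Orbits leaving the former enter the latter. Both facts persist under small perturbations. For small $\epsilon_1>0$, the perturbed sphere carries the field $\epsilon_1\Omega_\alpha(w_*(v))v+O(\epsilon_1^2)$. After division by $\epsilon_1$, it is as close to $Z_\alpha$ as we wish. We fix such an $\epsilon_1$.

\step{3: The Navier--Stokes system.} Let $D$ have $n\ge n_0$ holes. The kernel of $L$ has an orthonormal basis $\nabla^\perp\psi_1,\dots,\nabla^\perp\psi_n$, where the $\psi_j$ are harmonic and constant on each component of $\partial D$. The rest of the spectrum of $L$ is positive. For $x\in\rr^n$ put $\psi_x=\sum x_j\psi_j$. We take
$$
h=\gamma\big(\sigma\nabla^\perp\psi_f-\sigma^{-1}\nabla^\perp\varphi\big),\qquad\varphi\in C_c^\infty(D),
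$$
with a small $\sigma>0$. For $x_j=(u,\nabla^\perp\psi_j)$ and $\omega=\curl u$, the deterministic equation becomes
\begin{align}
&\dot x_j=-\gamma x_j+\gamma\sigma f_j-\int_D\omega\,u\cdot\nabla\psi_j,\label{xeq}\\
&\dot\omega+\gamma\omega+u\cdot\nabla\omega-\Delta\omega=-\gamma\sigma^{-1}\Delta\varphi,\qquad\omega|_{\partial D}=0 .\label{weq}
\end{align}

Regard $(h,\gamma)$ as a small parameter, with $h$ in a finite-dimensional space. The center manifold theorem \cite[Chapter 6]{Hen} provides, in a fixed neighborhood of $0$ in $V$, a locally invariant $C^{r+2}$ graph over $\ker L$. It depends smoothly on the parameter and attracts exponentially, with asymptotic phase. At $(h,\gamma)=0$ it coincides with $\ker L$, which then consists of equilibria. Hence on this graph $\omega=\gamma\sigma^{-1}\omega_x+O(\gamma^2)$, where
$$
-\Delta\omega_x+\{\psi_x,\omega_x\}=-\Delta\varphi,\qquad\text{so that}\qquad\omega_x=\varphi-\GG\{\psi_x,\varphi\}+O(|x|^2).
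$$
Integrating by parts, we see that the integral in \eqref{xeq} equals
\begin{equation}\label{expansion}
\frac\gamma\sigma\Big(\int_D\varphi\,\{\psi_x,\psi_j\}+\int_D\varphi\,\big\{\psi_x,\GG\{\psi_x,\psi_j\}\big\}+O(|x|^3)\Big)+O(\gamma^2).
\end{equation}
By Lemma \ref{onto}, we can choose $\varphi=\varphi_\alpha$, affine in $\alpha$, so that the first integral in \eqref{expansion} vanishes and the second equals $-Q_{\alpha,j}(x)$. For $x=\sigma\xi$, the reduced equation is then
\begin{equation}\label{reduced}
\gamma^{-1}\dot\xi=-\xi+f+Q_\alpha(\xi)+O(\sigma)+O_\sigma(\gamma)\qquad\text{in }C^r(|\xi|\le2|f|).
\end{equation}

It remains to check that every trajectory is governed by \eqref{reduced}. The energy balance is
$$
\frac12\frac d{dt}\|u\|^2+\gamma\|u\|^2+\|\omega\|^2=\gamma\sigma f\cdot x+\gamma\sigma^{-1}\int_D\varphi\,\omega .
$$
Together with the $L^2$ estimate for \eqref{weq}, it gives
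$$
\limsup_{t\to\infty}\|u\|^2\le\sigma^2|f|^2+C\gamma\sigma^{-2},\qquad\limsup_{t\to\infty}\|\omega\|\le C\gamma\sigma^{-1}.
$$
Choose first $\sigma$ and then $\gamma$ small. Every trajectory eventually stays in the neighborhood where the center manifold is defined, with $|\xi|<\frac32|f|$. It is therefore asymptotic to a solution of \eqref{reduced}.

By \eqref{reduced}, the picture of Steps 1 and 2 persists, which gives (iii) and an invariant torus. With $T=(\gamma\epsilon_1)^{-1}$, this torus carries a continuous family of fields that is $C^3$-close to $X_\alpha$. Lemma \ref{family} selects $\alpha$ and gives (i). The center manifold and the sphere attract much faster than the torus does inside the sphere, and both do so with asymptotic phase. This gives (ii) with $\varrho=e^{-3M}$ in the norm of $V$. It then holds in $H$, because $S:H\to V$ is Lipschitz on bounded sets.
\end{proof}

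\section{Abstract result}
Here we describe small random perturbations of a flow on $\TT^2$ with a leaking cycle. For each $\es$, let $(\theta_n)_{0\le n\le\ell^2}$ be a process adapted to a filtration $(\fff_n)$, and write
$$
\theta_{n+1}=\phi(\theta_n)+\sqrt\es\,\zeta_{n+1}.
$$
We say that \emph{condition} ({\bf A}) holds if the following is true as $\es\to0$.
\begin{itemize}
\item We have $|\zeta_n|\le\es^{-1/20}$ and $\e(|\zeta_{n+1}|\mid\fff_n)\le C$.
\item There is a continuous field $\Sigma$ of positive definite matrices on $\TT^2$ such that the conditional law of $\zeta_{n+1}$ given $\fff_n$ is uniformly $o(1)$-close, in the Prokhorov metric, to the Gaussian law $\mathcal N(0,\Sigma(\theta_n))$.
\item The distance from $\theta_0$ to the set of saddles tends to $0$ in probability.
\end{itemize}
Let $K$ be the compact union of the segments $\{y=0,\ -C\le x\le-1\}$ through which the leaks leave the boxes. Define $\es_k$ by
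\begin{equation}\label{epsk}
\tfrac12\ln(1/\es_k)=\sqrt s\,\rho_{k-1}.
\end{equation}

\begin{proposition}\label{abstract}
Assume {\rm({\bf A})} and let $\es=\es_k$. There is $M>0$ such that, for all large $k$,
\begin{equation}\label{fraction}
\frac1{\lceil M\ell\rceil}\sum_{0\le n<M\ell}\pp\{\theta_n\in R_k\cup\dots\cup R_{k+N/2-1}\}\ge1-2^{-N/2}-3s^{-1/2}.
\end{equation}
Moreover, with probability at least $1/2$, the process comes within $o(1)$ of $K$ before time $M\ell$.
\end{proposition}

\begin{proof}
The process is a $\delta$-orbit with $\delta=e^{-0.9\ell}$, so Lemma \ref{det} applies to it. Over a bounded number of steps after a stopping time $\tau$, it stays $o(1)$-close to the orbit of $\theta_\tau$. By ({\bf A}), conditionally on $\fff_\tau$, the corresponding $\zeta_i$ are therefore asymptotically independent centered Gaussian vectors. Their covariances are bounded above and below.

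\step{1: Every passage lasts at most $\ell/\lambda_j+O_P(1)$ steps.} Suppose that the process is in $R_j$ at a stopping time, which we call $0$. If $|x_0|\ge\sqrt\delta$, the claim follows from \eqref{passage} and \eqref{AB}. Otherwise, put
$$
z_n=\es^{-1/2}\Big(x_0+\sum_{i=1}^nA_i^{-1}x_i'\Big),\qquad\text{so that }x_n=\sqrt\es\,A_nz_n .
$$
For fixed $m$, the variable $z_m-z_0$ is asymptotically a centered Gaussian. Its variance is at least some $c>0$ independent of $m$. Also, $A_i\ge2^i$ gives
\begin{equation}\label{tail}
\e\sup_{n\ge m}|z_n-z_m|\le C2^{-m},
\end{equation}
where $n$ ranges over the passage. Hence, with probability close to $1$ when $m$ is large and $\es$ is small, $|z_n|\ge2^{-m/2}$ from time $m$ to the end of the passage. The claim follows from \eqref{AB}.

\step{2: Fair passages.} Consider a passage through $R_j$ of depth at least $3\ell/s$. Let $\tau$ be the first time in it at which $|x|\ge e^{-\ell/s}$. Since $\delta\ll e^{-\ell/s}$, the sign of $x_\tau$ determines the side on which the passage ends. Suppose that $x_\tau>0$. We claim that the next passage is \emph{fair}, in the following sense:
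\begin{quote}
conditionally on $\fff_\tau$, it lasts $\ell/\lambda_{j+1}+O_P(1)$ steps, and it ends along the leak with probability $1/2+o(1)$.
\end{quote}

By \eqref{passage} and \eqref{AB}, at least $2\ell/(s\lambda_j)-C$ steps are spent in the box before $\tau$. Thus $|y_\tau|\le C\delta$. Fix a large $m$. Let $\tau'$ be the time at which the deterministic orbit started from $(x_\tau,0)$ at time $\tau$ first has $x\ge2^{-m}$. This time is $\fff_\tau$-measurable, and $\tau'-\tau=\ell/(s\lambda_j)-O(m)$. During this interval the $x$-coordinate of the process follows that orbit with relative error $o(1)$, so $x_{\tau'}\asymp2^{-m}$. The contribution of $y_\tau$ to $y_{\tau'}$ is at most $C_m\delta e^{-s_j\ell/s}=o(\sqrt\es)$. The contributions of the jumps decay geometrically. Since $\tau'$ is known at time $\tau$, we obtain
\begin{equation}\label{ysmall}
\e(|y_{\tau'}|\mid\fff_\tau)\le C\sqrt\es ,
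\end{equation}
with $C$ independent of $m$ once $\es$ is small.

Now follow the deterministic orbit of $(x_{\tau'},0)$, which lies on $\Gamma$, until it has made $m$ steps in $R_{j+1}$. Call this time $\tau''$. The difference $\tau''-\tau'$ is bounded for fixed $m$, so we may linearize along this orbit. In the coordinates of $R_{j+1}$,
$$
x_{\tau''}=\sqrt\es\,e^{\lambda_{j+1}m}\big(G+E+o(1)\big)\qquad\text{in probability}.
$$
Here $G$ collects the jumps after $\tau'$. It is asymptotically a centered Gaussian, conditionally on $\fff_{\tau'}$. Its variance is at least some $c>0$ independent of $m$, because of the first jump inside $R_{j+1}$. The term $E$ comes from $y_{\tau'}$. At least $cm$ further steps are made in $R_j$, and each contracts $y$ by a factor at least $2$. So \eqref{ysmall} gives $\e|E|\le C2^{-cm}$. As in \eqref{tail}, the jumps after $\tau''$ change the bracket by at most $C2^{-m}$ in expectation.

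Thus, outside an event whose probability tends to $0$ as $\es\to0$ and then $m\to\infty$, the passage ends on the side given by the sign of $G$. On the same event, it ends after $\ell/\lambda_{j+1}+O_m(1)$ steps. This proves the claim. By Lemma \ref{det}(b), a fair passage again has depth at least $3\ell/s$. So it is followed by another fair passage, unless it ends along the leak.

\step{3: The first leak.} The process starts close to a saddle. By Step 1, it leaves the box within $O_P(\ell)$ steps, and then $y=o(1)$. Until it leaves a box along a leak, the depths of its passages grow geometrically, by Lemma \ref{det}(b), until one of them is at least $3\ell/s$. By Lemma \ref{det}(a) and Step 1, this takes $O_P(\ell)$ steps. All further passages before the first leak are fair. So the first leak occurs at a time $O_P(\ell)$. At this and every later leak, the process passes within $o(1)$ of $K$.

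\step{4: Between two leaks.} After a leak, (L2) and \eqref{spiral} apply. By \eqref{epsk}, Lemma \ref{det}(c) is applicable to the passages numbered $0,\dots,k-2$. Passage number $k-1$ then begins with $x>0$ and has depth in
$$
\Big[\frac{4\ell}{5\sqrt s},\frac{6\ell}{5\sqrt s}\Big]\subset\Big[\frac{3\ell}s,\,0.45\,\ell\Big].
$$
It therefore ends with $x>0$, and passage number $k$ is fair. By Lemma \ref{det}(a), the time elapsed before passage number $k$ is at most $2\ell/\sqrt s$ for large $k$.

The process now makes fair passages through $R_k,R_{k+1},\dots$ until the next leak. Let $\nu$ be their number. By Step 2, any fixed number of successive values of $\nu$ are asymptotically independent, with $\pp\{\nu=i\}\to2^{-i}$ for $i\ge1$. For this limiting law,
$$
\e\,\nu=2,\qquad\e\min(\nu,N/2)=2(1-2^{-N/2}).
$$
Each fair passage lasts $\ell/\lambda_j+O_P(1)$ steps, and $|\lambda_j-1|\le1/s$. We now apply Step 3 and the law of large numbers. As $k\to\infty$ and then $M\to\infty$, the lower limit of the left-hand side of \eqref{fraction} is at least
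$$
\frac{2(1-2^{-N/2})(1+1/s)^{-1}}{2(1-1/s)^{-1}+2s^{-1/2}}\ge1-2^{-N/2}-2s^{-1/2}.
$$
This proves \eqref{fraction} for large $M$. The last assertion follows from Step 3.
\end{proof}

\section{The stationary measures do not converge}
\begin{proof}[Proof of Theorem \ref{main}]
Choose $N$ and $s$ so that $2^{-N/2}+3s^{-1/2}<\varkappa$. Take $h$, $T$ and $\ttt$ from Proposition \ref{force}, and regard $\Gamma$, $\Lambda$, $K$ and the $q_j$ as lying in $\ttt\subset H$. Put
$$
Q_1=\{q_0,\dots,q_{N/2-1}\},\qquad Q_2=\{q_{N/2},\dots,q_{N-1}\},
$$
and let $\es^{(1)}_k=\es_{kN}$ and $\es^{(2)}_k=\es_{kN+N/2}$. None of these choices involves the noise. Let $u_n=u(nT)$, $n\in\mathbb Z$, where $u$ is a stationary solution of \eqref{NS} with law $\mu^\es$.

\step{1: The deterministic dynamics.} By Lemma \ref{phase}, a trajectory that converges to $\ttt$ is asymptotic to a trajectory on $\ttt$. Together with (L1) and Proposition \ref{force}(ii), this shows that $\Lambda$ is asymptotically stable in $H$. By Proposition \ref{force}(iii), $\ooo$ is contained in the compact union of $\Gamma$, $O$, $C_1$, $C_2$ and the sources on $\ttt$. In particular,
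\begin{equation}\label{far}
d(K,\ooo)>0 .
\end{equation}

We claim that any $u\in H$ can be steered into any neighborhood of $\Lambda$ by a control of arbitrarily small action (see Section \ref{standard} for the definition). This is clear if $S(t)u\to\Lambda$. Otherwise, $S(t)u$ converges to a member $E$ of the ordered list: $O$; then $C_1$, $C_2$; then the sources. Wait until the trajectory is very close to $E$, and hence to a point $v\in W^u(E)\setminus E$. By Lemma \ref{FP}, a control of small action makes it asymptotic to $S(t)v$. The latter converges to $\Lambda$ or to a member of a later group of the list. After at most three such moves we approach $\Lambda$.

\step{2: Concentration on $\Lambda$.} Let $\uuu=\Lambda_\eta$, where $\eta$ is small. Since $S$ is compact and $\Lambda$ is asymptotically stable, there is $m_0$ such that $S^{m_0}\uuu\subset\Lambda_{\eta/2}$. By Lemma \ref{stoch}(b), there is $c>0$ such that
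$$
\pp\{u_{m_0}\notin\uuu\mid u_0\}\le e^{-c/\es}\qquad\text{on }\{u_0\in\uuu\}.
$$

Let $\mathcal B$ be any ball in $H$. The set $S(\mathcal B)$ is precompact, and controlled solutions depend continuously on their initial point. So Step 1 gives a multiple $m$ of $m_0$, and finitely many controls of action less than $c/8$, such that every point of $\mathcal B$ is steered into $\Lambda_{\eta/2}$ at time $mT$ by one of them. By Lemma \ref{stoch}(c), for small $\es$,
$$
\pp\{u_m\in\uuu\mid u_0\}\ge e^{-c/(2\es)}\qquad\text{on }\{u_0\in\mathcal B\}.
$$
Stationarity now yields
$$
e^{-c/(2\es)}\mu^\es(\mathcal B\setminus\uuu)\le\pp\{u_0\notin\uuu,\,u_m\in\uuu\}=\pp\{u_0\in\uuu,\,u_m\notin\uuu\}\le me^{-c/\es}.
$$
Hence $\mu^\es(\mathcal B\setminus\uuu)\to0$. The energy balance bounds $\int\|u\|^2d\mu^\es$ uniformly for $\es\le1$, and $\mathcal B$ is arbitrary. Therefore $\mu^\es(\uuu)\to1$.

It follows that $(\mu^\es)$ is tight as $\es\to0$ and that its limit points are supported by $\Lambda$. They are invariant under $S$, by Lemma \ref{stoch}(a). The only recurrent points in $\Lambda$ are the saddles. So, by the Poincar\'e recurrence theorem, every limit point is supported by $\{q_j\}$.

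\step{3: Reduction to the torus.} Let $\pi$, $D_\theta$ and $\beta$ be given by Lemma \ref{phase}. Choose $0<\kappa<1/20$ with $(1+\beta)(1/2-\kappa)>1/2$, and put
$$
\Xi_{n+1}=\es^{-1/2}(u_{n+1}-Su_n).
$$
Consider the event on which $u_{-\lceil\ell^2\rceil}\in\uuu$ and $\|\Xi_n\|\le\es^{-\kappa}$ for all $|n|\le\ell^2$. By Step 2 and Lemma \ref{stoch}(a), its probability tends to $1$. On this event, Proposition \ref{force}(ii) shows that $\theta_n=\pi(u_n)$ is defined and
\begin{equation}\label{close}
\|u_n-\theta_n\|\le C\es^{1/2-\kappa}\qquad\text{for }0\le n\le\ell^2 .
\end{equation}
We have $\pi(Su_n)=\phi(\theta_n)$. Apply \eqref{holder} at the point $\phi(\theta_n)$, once to $u_{n+1}$ and once to $Su_n$, and subtract. This gives
$$
\theta_{n+1}=\phi(\theta_n)+\sqrt\es\,\big(D_{\phi(\theta_n)}\Xi_{n+1}+o(1)\big),
$$
with a uniform $o(1)$. By Lemma \ref{stoch}(a) and \eqref{close}, the conditional law of the bracket is uniformly close to a centered Gaussian law. Its covariance $\Sigma(\theta_n)$ depends continuously on $\theta_n$. It is positive definite, because $D_\theta:H\to\rr^2$ is onto. By Step 2, $\theta_0$ tends in probability to the set of saddles.

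Thus ({\bf A}) holds, after the following modification of the process on an event of probability $o(1)$. At the first step where the bound on $\Xi_n$ fails, make no jump, and afterwards use independent truncated Gaussian jumps. If the event has already failed at time $0$, start from $q_0$ and use such jumps throughout.

\step{4: Conclusion.} Apply Proposition \ref{abstract}. All $u_n$ have law $\mu^\es$. So \eqref{fraction} and \eqref{close} show that, for $\es=\es_k$, any fixed neighborhood of $R_k\cup\dots\cup R_{k+N/2-1}$ in $H$ has $\mu^\es$-measure at least
$$
1-2^{-N/2}-3s^{-1/2}-o(1).
$$
Limit points are supported by the saddles, and the closure of $R_j$ contains no saddle other than $q_j$. Assertion (i) follows.

By \eqref{far}, there is $\eta>0$ with $K\cap\ooo_{2\eta}=\varnothing$. The last assertion of Proposition \ref{abstract} gives, for $\es=\es_k$,
$$
\lceil M\ell\rceil\,\mu^\es(H\setminus\ooo_\eta)\ge\pp\{u_n\notin\ooo_\eta\text{ for some }0\le n<M\ell\}\ge\tfrac12-o(1).
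$$
This proves (ii).
\end{proof}

\section{Appendix}
\subsection{Independence of Poisson brackets}
\begin{lemma}\label{onto}
Let $Q:\rr^n\to\rr^n$ be quadratic, with $x\cdot Q(x)=0$. Then there is $\varphi\in C_c^\infty(D)$, depending linearly on $Q$, such that for all $x$ and $j$,
$$
\int_D\varphi\,\{\psi_x,\psi_j\}=0,\qquad\int_D\varphi\,\big\{\psi_x,\GG\{\psi_x,\psi_j\}\big\}=Q_j(x).
$$
\end{lemma}

\begin{proof}
\step{1: Duality.} Write $Q_j=\sum Q_{jik}x_ix_k$, with $Q_{jik}$ symmetric in $i,k$. The condition $x\cdot Q=0$ gives $Q_j=\sum q_{ikj}x_ix_k$, where $q_{ikj}=\frac23(Q_{jik}-Q_{kij})$ is antisymmetric in $k,j$. Totally antisymmetric tensors $q$ produce $Q=0$. By duality, it suffices to prove the following. Let $c_{kj}$ and $c_{ikj}$ be real and antisymmetric in $k,j$, and suppose that
\begin{equation}\label{relation}
\sum_i\{\psi_i,\chi_i\}=0\quad\text{in }D,\qquad\chi_i=\sum_{k,j}c_{ikj}\GG\{\psi_k,\psi_j\}+\sum_jc_{ij}\psi_j .
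\end{equation}
Then $c_{ikj}$ is totally antisymmetric, and if it vanishes, so does $c_{kj}$.

\step{2: Complex notation.} The functions $g_j=\partial_z\psi_j$ are holomorphic. Let $G_j$ be local primitives. Their periods around the holes are purely imaginary, and proportional to the fluxes of $\nabla\psi_j$. The matrix of periods is invertible, because a function $\psi_x$ with zero fluxes has zero Dirichlet integral. In particular, the $g_j$ are linearly independent over $\mathbb C$.

We have $\{\psi,\chi\}=4\operatorname{Im}(\partial_z\psi\,\partial_{\bar z}\chi)$ for real $\psi,\chi$. So the real-analytic functions $F_i=\partial_z\chi_i$ satisfy $\partial_{\bar z}F_i=\ii\sum c_{ikj}g_k\bar g_j$. On a disc in $D$, therefore,
$$
F_i=\ii\sum_{k,j}c_{ikj}g_k\bar G_j+h_i,\qquad h_i\text{ holomorphic}.
$$
Relation \eqref{relation} reads $\sum g_i\bar F_i=\sum\bar g_iF_i$, that is,
$$
\sum_k\bar g_k\Big(h_k+\ii\sum_{i,j}c_{ikj}g_iG_j\Big)=\sum_ig_i\bar h_i-\ii\sum_{i,k,j}c_{ikj}g_k\,\bar g_i\bar G_j .
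$$
This identity remains true if the holomorphic and antiholomorphic factors are evaluated at independent points. As a function of the first point, the right-hand side lies in the span of the $g_i$. Since the $\bar g_k$ are independent, so does each bracket on the left. Hence, modulo this span,
$$
F_k=\ii\sum_{i,j}g_i\,(c_{kij}\bar G_j-c_{ikj}G_j).
$$

\step{3: Monodromy.} Continue the last identity around a hole, where $G_j$ has period $\ii p_j$. The functions $F_k$ and $g_i$ are single-valued, so $\sum_{i,j}g_ip_j(c_{kij}+c_{ikj})=0$. The vectors $(p_j)$ span $\rr^n$, and the $g_i$ are independent. Thus $c_{kij}=-c_{ikj}$, and $c_{ikj}$ is totally antisymmetric.

If $c_{ikj}=0$, then \eqref{relation} becomes $\sum c_{kj}g_k\bar g_j=0$. Evaluating the two factors at independent points again, we get $c_{kj}=0$.
\end{proof}

\subsection{Projection onto the torus}
\begin{lemma}\label{phase}
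In the setting of Proposition \ref{force}, there is a continuous retraction $\pi$ of a neighborhood of $\ttt$ in $H$ onto $\ttt$ such that $\pi\circ S=\phi\circ\pi$ and $\|u-\pi(u)\|\le Cd(u,\ttt)$. Moreover, there are $\beta>0$ and surjective operators $D_\theta:H\to\rr^2$, continuous in $\theta\in\ttt$, such that, in the flat coordinates of $\TT^2$,
\begin{equation}\label{holder}
|\pi(\theta+v)-\theta-D_\theta v|\le C\|v\|^{1+\beta}\qquad\text{for }\theta\in\ttt\text{ and small }v .
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the nearest-point projection onto $\ttt$, and put $P_m=\phi^{-m}\circ P\circ S^m$. The maps $P\circ S$ and $\phi\circ P$ agree on $\ttt$. By Proposition \ref{force}(ii), there is $\varrho_1<1$ such that
$$
|P_{m+1}(u)-P_m(u)|\le C\varrho_1^m\,d(u,\ttt).
$$
So $P_m$ converges to a retraction $\pi$ with the first two properties. The same bound shows that $DP_m(\theta)$ converges, uniformly in $\theta\in\ttt$ and at rate $\varrho_1^m$, to an operator $D_\theta$. It is the identity on the tangent plane, hence surjective.

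The map $S$ is smooth, with derivatives bounded on bounded sets. Hence $\|D^2P_m\|\le C_1^m$ near $\ttt$, for some $C_1$ and all $m\ge1$. The left-hand side of \eqref{holder} is thus at most $C(\varrho_1^m\|v\|+C_1^m\|v\|^2)$. It remains to take $m$ equal to the integer part of a small multiple of $\ln(1/\|v\|)$.
\end{proof}

\subsection{Standard estimates}\label{standard}
The following facts use only the identity $(B(u,v),v)=0$, Ladyzhenskaya's inequality, and the equivalence of $\|u\|+\|\curl u\|$ with the $H^1$ norm on $V$; compare \cite{KS}. Write $S^\es(t)$ for the flow of \eqref{NS}, and $S^g(t)$ for the flow in which the noise is replaced by a control $g$. The \emph{action} of $g$ is $J(g)=\frac12\int\sum_mb_m^{-2}(g,e_m)^2dt$.

\begin{lemma}\label{stoch}
Fix $t>0$ and $\eta>0$. The following hold uniformly for $u$ in a bounded subset of $H$.
\begin{itemize}
\item[(a)] The variable $\Xi=\es^{-1/2}(S^\es(t)u-S(t)u)$ has bounded moments of all orders, and $\e\|\Xi-Z(u)\|\to0$ as $\es\to0$. Here $Z(u)$ is a centered Gaussian vector whose law is continuous in $u$, and $(Z(u),a)$ has positive variance for every $a\ne0$.
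\item[(b)] For some $c>0$ and small $\es$, $\pp\{\|S^\es(t)u-S(t)u\|\ge\eta\}\le e^{-c/\es}$.
\item[(c)] If $J(g)<\infty$, then for some $c>0$ and small $\es$,
$$
\pp\{\|S^\es(t)u-S^g(t)u\|<\eta\}\ge ce^{-2J(g)/\es}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $\bar u=S(\cdot)u$ and $v=S^\es(\cdot)u-\bar u$. It\^o's formula gives
$$
d\|v\|^2+c\|v\|_V^2\,dt\le C(1+\|\bar u\|_V^2)\|v\|^2dt+C\es\,dt+2\sqrt\es\sum_mb_m(v,e_m)\,dW_m ,
$$
and $\int_0^t\|\bar u\|_V^2$ is deterministic and bounded. Gronwall's and Burkholder's inequalities bound all moments of $\es^{-1}\big(\sup\|v\|^2+\int\|v\|_V^2\big)$. The exponential martingale inequality, applied up to the first time at which $\|v\|=\eta$, gives (b).

Let $Z$ solve the equation linearized along $\bar u$, with right-hand side $\vartheta$ and zero initial value. Then $\es^{-1/2}v-Z$ solves the same equation with right-hand side $-\es^{-1/2}B(v,v)$. This term is $O(\sqrt\es)$ in $L^2(0,t;V')$, in every moment, which proves the convergence in (a). Continuity in $u$ follows from that of $\bar u$. The variance of $(Z(t),a)$ is $\int_0^t\sum_mb_m^2(a(\tau),e_m)^2d\tau$, where $a(\cdot)$ solves the adjoint equation with $a(t)=a$. It is positive because all $b_m>0$.

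For (c), shift the noise by $\es^{-1/2}g$. The shifted law has relative entropy $J(g)/\es$. Under it, the event in question has probability at least $1/2$, by the above estimate with $\bar u=S^g(\cdot)u$. The entropy inequality gives the result.
\end{proof}

\begin{lemma}[Foia\c s--Prodi]\label{FP}
If $v$ belongs to the global attractor of $S(t)$ and $u\in H$, there is a control $g$ on $[0,\infty)$ with $J(g)\le C\|u-v\|^2$ and $\|S^g(t)u-S(t)v\|\to0$.
\end{lemma}

\begin{proof}
Let $z=S^g(t)u-S(t)v$, and use the feedback $g=-R\,\Pi_mz$, where $\Pi_m$ projects onto $e_1,\dots,e_m$. The attractor is bounded in $V$, so
$$
\frac d{dt}\|z\|^2+\|\curl z\|^2+2R\|\Pi_mz\|^2\le C\|z\|^2 .
$$
For large $R$ and $m$, this gives $\|z(t)\|^2\le e^{-t}\|u-v\|^2$. The bound on the action follows because $b_1,\dots,b_m>0$.
\end{proof}

\end{document}
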